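\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\Jorth}{{\langle\perp\rangle}}
\newcommand{\Jadj}{{\langle*\rangle}}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mdef}{\mathcal{D}}
\newcommand{\range}{\mathcal{R}}
\newcommand{\rsub}{\mathcal{L}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hamiltonians and Riccati Equations\\ without Riesz Bases or Dichotomy}
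\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\parbox{11cm}{\small\textbf{Abstract.}
Selfadjoint solutions of an algebraic Riccati equation with unbounded
coefficients are constructed without a basis or dichotomy assumption on the
Hamiltonian. Controllability and a weak regularity condition at infinity
give a nonnegative and a nonpositive solution. If the resolvent is compact,
every choice of one eigenvalue from each skew-conjugate pair is realised by
a solution, even when the generalised eigenvectors are incomplete. If the
resolvent grows at most polynomially on the imaginary axis, all solutions
compatible with the Hamiltonian are parametrised, and a necessary and
sufficient condition for them to be bounded and boundedly invertible is
found. Counterexamples show that the hypotheses cannot simply be omitted.}
\\[1.5ex]
\parbox{11cm}{\small\textbf{Keywords.}
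Riccati equation, Hamiltonian operator matrix, Lagrangian invariant
subspace, Krein space, compact resolvent.}\\[1.5ex]
\parbox{11cm}{\small\textbf{Mathematics Subject Classification.}
Primary 47A62; Secondary 47A15, 47B50, 47N70.}
\end{center}

\section{Introduction}

This article deals with selfadjoint solutions $X$ of the Riccati equation
\begin{equation}\label{eq:are}
  A^*X+XA+XBX-C=0
\end{equation}
on a Hilbert space $H$. The operators $B$ and $C$ are symmetric and
nonnegative, and all coefficients may be unbounded. The equation expresses
that the graph of $X$ is invariant under the Hamiltonian
\[T=\pmat{A&B\\C&-A^*}.\]
For matrices, controllability of $(A,B)$ is all that is needed to solve it.
There are solutions $X_+\ge0$ and $X_-\le0$. There is a solution for each
\emph{sc-set}, that is, for each choice of one eigenvalue from every pair
$\lambda,-\bar\lambda$ of non-imaginary eigenvalues of $T$. Moreover, Willems'
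theorem parametrises the solutions by invariant subspaces of $A+BX_+$; see
\cite{lancaster-rodman,willems}.

In infinite dimensions these facts have been recovered from assumptions which
decompose the whole space $H\times H$. One of them is dichotomy of $T$. It was
used to construct $X_\pm$ by Langer, Ran and van de Rotten \cite{lrr} for
bounded $B,C$, and by Tretter and Wyss \cite{tretter-wyss} for sectorially
dichotomous $A$ and $p$-subordinate $B,C$. The other is a Riesz basis of
generalised eigenvectors, see Kuiper and Zwart \cite{kuiper-zwart} and Wyss
\cite{wyss}. The paper \cite{wyss} is our starting point. From a Riesz basis
with parentheses it obtains a solution for every sc-set
\cite[Theorem~6.3, Corollary~6.6]{wyss}. For uniformly positive $B,C$, a Riesz
basis of Jordan chains and spectrum in a vertical strip, it shows that these
solutions are bounded and satisfy
\begin{equation}\label{eq:rel}
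  X_-\le X\le X_+,\qquad X_-^{-1}\le X^{-1}\le X_+^{-1},\qquad
  X=X_+P+X_-(I-P)
\end{equation}
with a projection $P$ \cite[Theorem~7.7]{wyss}. Both approaches were later
carried over to operators $B,C$ with values in extrapolation spaces
\cite{wjz,wyss19}, a setting which we do not consider.

We show that no such decomposition is needed. In its place we use a condition
called \emph{regularity}. It follows from the assumptions of the results in
\cite{tretter-wyss,wyss} that produce $X_\pm$, and it also follows from a bound
$\|(T-z_k)^{-1}\|=O(1/|z_k|)$ along a single sequence $z_k\to\infty$.
Regularity and controllability give the solutions $X_\pm$. If $T$ has a compact
resolvent, they give a solution for every sc-set. No condition on the
distribution of the eigenvalues or on the completeness of the generalised
eigenvectors is imposed, and imaginary eigenvalues are allowed. If the
resolvent is polynomially bounded on $i\R$, as it is for uniformly positive
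$B,C$, then Willems' parametrisation holds, although $T$ need not be dichotomous
and the solutions need not be bounded. In this case we also characterise when
the solutions are bounded and boundedly invertible. In particular, the basis,
multiplicity and strip assumptions of \cite[Theorem~7.7]{wyss} can be replaced
by their consequence that $T$ generates a $C_0$-group.

One might hope that controllability alone suffices, as it does for matrices.
We prove that it does not. A bounded Hamiltonian with $B,C>0$ can have an
sc-set without a solution. In the absence of regularity the same happens for
uniformly positive Hamiltonians with compact resolvent. Finally, Willems'
parametrisation can fail for regular Hamiltonians with compact resolvent.

Semidefinite solutions have also been obtained by other means. Da Prato and
Delfour \cite{daprato-delfour} and Opmeer and Staffans \cite{opmeer-staffans}
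construct unbounded ones as optimal costs. For bounded $T$, Ji and Wang
\cite{ji-wang} obtain a semidefinite invariant subspace as a limit of the Riccati
flow. Opmeer and Iftime \cite{opmeer-iftime} extend Willems' representation to
generators $A$ of groups, assuming that a stabilising and an antistabilising
solution with coercive difference exist. Criteria for the existence of maximal
semidefinite invariant subspaces of general dissipative operators in Krein
spaces were given by Pyatkov \cite{pyatkov}.

The article is arranged as follows. Section~\ref{sec:ham} introduces compatible
subspaces and regularity. In Section~\ref{sec:semi} we construct two
semidefinite Lagrangian invariant subspaces, and in Section~\ref{sec:ext} we
extend neutral invariant subspaces to Lagrangian ones. The main result is
Theorem~\ref{theo:main} in Section~\ref{sec:sol}. Bounded solutions are the
subject of Section~\ref{sec:bnd}, and Section~\ref{sec:ex} contains
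applications and the counterexamples.

\section{Hamiltonian operator matrices}\label{sec:ham}

Let $A,B,C$ be densely defined operators on a complex Hilbert space $H$, with
$B,C$ symmetric and nonnegative. We consider $T$ on $V=H\times H$ with the domain
$(\mdef(A)\cap\mdef(C))\times(\mdef(A^*)\cap\mdef(B))$, which is assumed to be
dense. If $B,C\ge\gamma>0$, then $T$ is called \emph{uniformly positive}.
Throughout the article we suppose that
\begin{equation}\label{eq:standing}
  z,-\bar z\in\varrho(T)\quad\text{for some }z\in\C,
\end{equation}
and we write $R(z)=(T-z)^{-1}$.

As in \cite{lrr,wyss} we use two Krein space inner products on $V$. For
$x=(u,v)$ and $x'=(u',v')$ they are
\[\braket{x}{x'}=(J_1x|x')=i(u|v')-i(v|u'),\qquad
  [x|x']=(J_2x|x')=(u|v')+(v|u').\]
We abbreviate $[x]=[x|x]$. Complements $U^\Jorth$ and adjoints $F^\Jadj$ refer to
$J_1$. A subspace $U$ is \emph{neutral} if $U\subset U^\Jorth$, and
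\emph{Lagrangian} (or hypermaximal neutral) if $U=U^\Jorth$. The graph
$\Gamma(X)$ of an operator $X$ is Lagrangian if and only if $X$ is selfadjoint
\cite[Lemma~6.2]{wyss}.

By \cite[Proposition~4.2]{wyss}, condition \eqref{eq:standing} implies
$T^\Jadj=-T$. Hence $\varrho(T)$ is symmetric about $i\R$ and
$R(z)^\Jadj=-R(-\bar z)$. By the same proposition, the root subspaces
$\rsub(\lambda)=\bigcup_k\ker(T-\lambda)^k$ and $\rsub(\mu)$ are
$J_1$-orthogonal unless $\mu=-\bar\lambda$. Furthermore
\begin{equation}\label{eq:q}
  q(x):=\Real[Tx|x]=(Cu|u)+(Bv|v)\ge0,\qquad x=(u,v)\in\mdef(T).
\end{equation}
By the Cauchy--Schwarz inequality, $q(x)=0$ implies $Cu=Bv=0$.

We call an eigenvalue $\lambda\notin i\R$ \emph{non-degenerate} if
$\rsub(\lambda)+\rsub(-\bar\lambda)$ is finite-dimensional and
$J_1$-non-degenerate. Then $V=\rsub(\lambda)\oplus\rsub(-\bar\lambda)^\Jorth$.
The corresponding projection $P_\lambda$ onto $\rsub(\lambda)$ commutes with all
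$R(z)$, annihilates the other root subspaces, and satisfies
$P_\lambda^\Jadj=P_{-\bar\lambda}$.

\begin{definition}\label{def:reg}
Let $\alg$ be the algebra generated by all $R(z)$, $z\in\varrho(T)$, and all
$P_\lambda$; no unit is adjoined. A subspace is \emph{compatible} if it is closed
and $\alg$-invariant. We say that $T$ is \emph{regular} if
$x\in\overline{\alg x}$ for all $x\in V$. We say that $T$ \emph{admits synthesis}
if $U=\overline{\sum_\lambda P_\lambda U}$ for every compatible $U$.
\end{definition}

If $U$ is compatible, so is $U^\Jorth$. The closure of a sum of $T$-invariant
subspaces of root subspaces is compatible. If $T$ has a compact resolvent, then
the Riesz projections at $\lambda$ and $-\bar\lambda$ are $J_1$-adjoint to each
other. So every eigenvalue $\lambda\notin i\R$ is non-degenerate and $P_\lambda$
is its Riesz projection. Since $\varrho(T)$ is then connected, a closed subspace
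is compatible as soon as it is invariant under one $R(z)$, see
\cite[Lemma~3.11]{wyss}.

\begin{lemma}\label{lem:reg}
Let $T$ be regular, $U$ compatible and $z\in\varrho(T)$. Then $R(z)U$ is dense in
$U$, and $R(z)x\in U$ implies $x\in U$. In particular, $U\cap\mdef(T)$ is dense
in $U$ and is mapped into $U$ by $T$.
\end{lemma}
\begin{proof}
From $R(w)=R(z)(I+(w-z)R(w))$ we get $R(w)U\subset R(z)U$. The space
$P_\lambda U$ is finite-dimensional and invariant under the injective operator
$R(z)$, so $P_\lambda U=R(z)P_\lambda U\subset R(z)U$. Thus
$\alg U\subset R(z)U$, and regularity gives the density. If $R(z)x\in U$, then
$x$ is $J_1$-orthogonal to $R(-\bar z)U^\Jorth$. This space is dense in
$U^\Jorth$, so $x\in U$.
\end{proof}

Put $T_0=\diag(A,-A^*)$ and
$T_1=\left(\begin{smallmatrix}0&B\\C&0\end{smallmatrix}\right)$.

\begin{prop}\label{prop:reg}
Each of the following conditions implies that $T$ is regular.
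\begin{itemize}
\item[(i)] There are $z_k\in\varrho(T)$ with $|z_k|\to\infty$ and
  $\|R(z_k)\|=O(1/|z_k|)$.
\item[(ii)] $B$ and $C$ are relatively bounded to $A^*$ and $A$, respectively,
  with relative bound $0$, and there are $z_k$ with $|z_k|\to\infty$,
  $z_k,-\bar z_k\in\varrho(A)$ and
  $\|(A-z_k)^{-1}\|+\|(A+\bar z_k)^{-1}\|=O(1/|z_k|)$.
\item[(iii)] $T$ admits synthesis.
\end{itemize}
In case (ii), condition \eqref{eq:standing} is automatic, and $T$ has a compact
resolvent if $A$ has.
\end{prop}
\begin{proof}
(i): The operators $-z_kR(z_k)$ are uniformly bounded and converge to $I$ on
$\mdef(T)$, hence strongly.

(ii): For $w_k=z_k$ and for $w_k=-\bar z_k$ we have
$\|(T_0-w_k)^{-1}\|=O(1/|w_k|)$, and therefore $\|T_1(T_0-w_k)^{-1}\|\to0$.
For large $k$ this gives
$R(w_k)=(T_0-w_k)^{-1}(I+T_1(T_0-w_k)^{-1})^{-1}$, and all claims follow.

(iii): The space $U=\overline{\C x+\alg x}$ is compatible, and
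$P_\lambda U\subset\overline{\alg x}$.
\end{proof}

\begin{remark}\label{rem:riesz}
Condition (i) holds if $T$ is bounded, generates a $C_0$-group, or is bisectorial
as in \cite{tretter-wyss}. The condition on $A$ in (ii) holds for generators of
analytic semigroups and of groups.

Suppose that $T$ has no imaginary eigenvalues and a finitely spectral Riesz
basis of subspaces $(V_k)$ in the sense of \cite{wyss}. All eigenvalues are then
non-degenerate by \cite[Corollary~3.3, Proposition~4.2]{wyss}. The basis
projection onto $V_k$ equals the sum of the $P_\lambda$ with
$\lambda\in\sigma(T|_{V_k})$, because the two agree on all root vectors. Hence $T$
admits synthesis. By \cite[Corollary~3.9]{wyss}, our compatible subspaces are
exactly the $T$-invariant compatible subspaces of that paper.
\end{remark}

\section{Semidefinite invariant subspaces}\label{sec:semi}

The next theorem needs neither regularity nor a resolvent point on $i\R$. Its
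proof uses the monotonicity of symplectic fractional linear maps, compare
\cite{lawson-lim}. It also uses strong limits of $(I+X)^{-1}$, as does the
construction for bounded $T$ in \cite{ji-wang}. We apply these tools to
hyperbolic perturbations of a Cayley transform. This yields invariance under all
resolvents and locates the root vectors.

\begin{theo}\label{theo:semi}
There are compatible Lagrangian subspaces $U_+$ and $U_-$ such that
$\pm[x]\ge0$ on $U_\pm$ and $\rsub(\lambda)\subset U_\pm$ whenever
$\pm\Real\lambda>0$.
\end{theo}
\begin{proof}
It suffices to construct $U_+$. Indeed, with $D=\diag(I,-I)$ the operator $-DTD$
is the Hamiltonian of $-A,B,C$, and $D$ maps its subspace $U_+$ to a subspace
$U_-$ for $T$.

Fix $z\in\varrho(T)$ with $\Real z>0$ and let
$S=(T+\bar z)R(z)=I+2(\Real z)R(z)$. Then $S$ is boundedly invertible,
$S^\Jadj=S^{-1}$, and
\[[Sx]-[x]=4(\Real z)\,q(R(z)x)\ge0.\]
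For $\eps,\delta>0$ put
\[E_\eps(u,v)=(u,v+\eps u),\qquad E'_\delta(u,v)=(u+\delta v,v),\qquad
  S_{\eps\delta}=E'_\delta E_\eps S.\]
These operators are $J_1$-unitary too. With $(u,v)=Sx$ and some
$\kappa=\kappa(\eps,\delta)>0$,
\begin{equation}\label{eq:expand}
  [S_{\eps\delta}x]-[x]\ge2\eps\|u\|^2+2\delta\|v+\eps u\|^2\ge\kappa\|x\|^2.
\end{equation}
Let $\mathcal P$ be the cone of bounded, uniformly positive operators on $H$.
Their graphs are precisely the uniformly $J_2$-positive Lagrangian subspaces.

\emph{Step 1: hyperbolicity.}
By \eqref{eq:expand}, $S_{\eps\delta}$ has no approximate eigenvalue of modulus
one. Neither has $S_{\eps\delta}^*=J_1S_{\eps\delta}^{-1}J_1$, so the unit circle
lies in $\varrho(S_{\eps\delta})$. Let $V=M_+\oplus M_-$ be the Riesz
decomposition for the spectrum outside and inside the circle. On $M_\pm$ we have
$S_{\eps\delta}^{\mp n}\to0$ in norm. Hence both subspaces are neutral and,
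being complementary, Lagrangian. Iterating \eqref{eq:expand} gives
$[x]\ge\kappa\|S_{\eps\delta}^{-1}x\|^2$ on $M_+$ and $[x]\le-\kappa\|x\|^2$ on
$M_-$. So $M_+=\Gamma(X_{\eps\delta})$ and $M_-=\Gamma(-Y)$ with
$X_{\eps\delta},Y\in\mathcal P$.

\emph{Step 2: monotonicity.}
For $X\in\mathcal P$ the Lagrangian subspace $S\Gamma(X)$ is uniformly
$J_2$-positive, so it equals $\Gamma(\Phi(X))$ with $\Phi(X)\in\mathcal P$. In
terms of the entries of $S$, the operator $G_X=S_{11}+S_{12}X$ is invertible and
$\Phi(X)=(S_{21}+S_{22}X)G_X^{-1}$. As $S$ is $J_1$-unitary,
\[G_X^*\bigl(\Phi(X')-\Phi(X)\bigr)G_{X'}=X'-X.\]
The derivative of $\Phi$ at $X$ in a direction $\Delta\ge0$ is therefore
$(G_X^{-1})^*\Delta G_X^{-1}\ge0$, and $\Phi$ preserves the order on the convex
set $\mathcal P$. The map induced in the same way by $S_{\eps\delta}$ is
\[\Phi_{\eps\delta}(X)=\bigl((\Phi(X)+\eps)^{-1}+\delta\bigr)^{-1}.\]
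It is nondecreasing in $X$ and $\eps$ and nonincreasing in $\delta$.

Since $I+Y$ is invertible, $\Gamma(I)$ is a complement of $M_-$. It is thus the
graph of a bounded operator $K:M_+\to M_-$. Then $S_{\eps\delta}^n\Gamma(I)$ is
the graph of $S_{\eps\delta}^nKS_{\eps\delta}^{-n}|_{M_+}$, which tends to $0$ in
norm. Hence $\Phi_{\eps\delta}^n(I)\to X_{\eps\delta}$. It follows that
$X_{\eps\delta}$ is nondecreasing in $\eps$ and nonincreasing in $\delta$.

\emph{Step 3: the limit.}
Let $Z_{\eps\delta}=(I+X_{\eps\delta})^{-1}$. By Step~2 the iterated strong limit
$Z=\lim_{\delta\to0}\lim_{\eps\to0}Z_{\eps\delta}$ exists, and $0\le Z\le I$. All
limits in $\eps,\delta$ below are taken in this order. Put
\[U_+=\{(Zf,f-Zf)\mid f\in H\}=\{(u,v)\mid u=Z(u+v)\}.\]
This subspace is $J_2$-nonnegative. It is Lagrangian because
\[\braket{(u,v)}{(Zf,f-Zf)}=i(u-Z(u+v)|f).\]
The graph $\Gamma(X_{\eps\delta})$ has the same two descriptions with
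$Z_{\eps\delta}$ in place of $Z$. By the first, each $y\in U_+$ is a limit of
vectors $y_{\eps\delta}\in\Gamma(X_{\eps\delta})$. By the second, each such limit
lies in $U_+$.

Let $\mu\in\varrho(S)$. For small $\eps,\delta$ the operator
$(S_{\eps\delta}-\mu)^{-1}$ exists and leaves the spectral subspace
$\Gamma(X_{\eps\delta})$ invariant. It converges in norm to $(S-\mu)^{-1}$, which
consequently leaves $U_+$ invariant. For $w\in\varrho(T)\setminus\{z\}$ the point
$\mu=(w+\bar z)/(w-z)$ lies in $\varrho(S)$, and $(S-\mu)^{-1}$ is a nonzero
multiple of $I+(w-z)R(w)$. So $U_+$ is $R(w)$-invariant, by continuity also for
$w=z$.

\emph{Step 4: root vectors.}
Let $x\in\rsub(\lambda)$ with $\Real\lambda>0$. Since
$|\lambda+\bar z|>|\lambda-z|$, the vectors $x_n=S^{-n}x$ decay exponentially.
Let $y\in\Gamma(X_{\eps\delta})$ and $y_n=S_{\eps\delta}^{-n}y$, so that
$y_n\to0$. For $a,b\in V$ with first components $a_1,b_1$ we have
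\[[a+E_\eps b]-[a+b]=2\eps\Real(a_1+b_1|b_1)\ge-\tfrac\eps2\|a\|^2,\]
and similarly for $E'_\delta$. Therefore
\[[x_n+y_n]+\tfrac{\eps+\delta}2\|x_n\|^2\ge[S(x_{n+1}+y_{n+1})]
  \ge[x_{n+1}+y_{n+1}].\]
Summation gives $[x+y]\ge-\frac{\eps+\delta}2\sum_n\|x_n\|^2$. In the limit,
$[x+y]\ge0$ for all $y\in U_+$. If $x=(u,v)$, we choose $y=(Zf,f-Zf)$ with
$f=-u-v$. Then $x+y=(g,-g)$ for some $g$, and $-2\|g\|^2\ge0$. Hence
$x=-y\in U_+$.

For non-degenerate $\lambda$ it follows that $\range(P_\lambda)\subset U_+$ if
$\Real\lambda>0$, and that $U_+\subset\rsub(-\bar\lambda)^\Jorth=\ker P_\lambda$
if $\Real\lambda<0$. So $U_+$ is compatible.
\end{proof}

\section{Extension of neutral invariant subspaces}\label{sec:ext}

By Zorn's lemma, every neutral compatible subspace lies in one which is maximal
among the neutral compatible subspaces. We show in three situations that the
maximal ones are Lagrangian.

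\begin{lemma}\label{lem:flip}
If $U$ is Lagrangian in a Krein space and $N$ is neutral and finite-dimensional,
then $N+(U\cap N^\Jorth)$ is Lagrangian.
\end{lemma}
\begin{proof}
Since $U+N$ is closed, the complement of this subspace is
$N^\Jorth\cap(U+N)$. As $N\subset N^\Jorth$, this equals $N+(U\cap N^\Jorth)$.
\end{proof}

\begin{lemma}\label{lem:imag}
If $t\in\R$ and $\dim\rsub(it)<\infty$, then there is a $T$-invariant subspace
$M\subset\rsub(it)$ with $M^\Jorth\cap\rsub(it)=M$.
\end{lemma}
\begin{proof}
Let $M$ be maximal among the neutral $T$-invariant subspaces of $\rsub(it)$ of
the form $M_1\times M_2$. We have $M^\Jorth=M_2^\perp\times M_1^\perp$. Suppose
that the $T$-invariant space $M^\Jorth\cap\rsub(it)$ is larger than $M$. As $T-it$
is nilpotent on it, it contains some $x=(u,v)\notin M$ with $(T-it)x\in M$. From
$u\perp M_2$ and $v\perp M_1$ we get $[(T-it)x|x]=0$. So $q(x)=0$, and
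$Cu=Bv=0$. Consequently $T-it$ maps both $(u,0)$ and $(0,v)$ into $M$. One of
these vectors is not in $M$, and adjoining it contradicts maximality.
\end{proof}

In view of \cite[Lemma~5.1]{wyss}, this shows that the condition on imaginary
eigenvalues in \cite[Theorem~5.2]{wyss} always holds when $B,C\ge0$.

We shall use the following theorem of Krein \cite{krein}, see also
\cite[Chapter~VIII]{bognar}: \emph{a compact selfadjoint operator on a Krein
space leaves some maximal nonnegative subspace invariant.}

\begin{theo}\label{theo:ext}
Suppose that $T$ is regular with compact resolvent, or that $T$ admits synthesis.
Then every neutral compatible subspace is contained in a compatible Lagrangian
subspace.
\end{theo}
\begin{proof}
Let $N$ be maximal among the neutral compatible subspaces. If $\lambda$ is
non-degenerate, then $N+(N^\Jorth\cap\rsub(\lambda))$ is neutral and compatible.
Hence
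\begin{equation}\label{eq:absorb}
  N^\Jorth\cap\rsub(\lambda)\subset N.
\end{equation}
If $T$ admits synthesis, this already gives $N^\Jorth=N$.

Now let $T$ be regular with compact resolvent. We first prove \eqref{eq:absorb}
for an imaginary eigenvalue $\lambda$. Its Riesz projection is $J_1$-selfadjoint
and leaves $N$ invariant. So $\rsub(\lambda)$ is a Krein space, and
$N_0=N\cap\rsub(\lambda)$ satisfies
$N_0^\Jorth\cap\rsub(\lambda)=N^\Jorth\cap\rsub(\lambda)$. With $M$ from
Lemma~\ref{lem:imag}, the space $M'=N_0+(M\cap N_0^\Jorth)$ is $T$-invariant and
contained in $N^\Jorth$. It is Lagrangian in $\rsub(\lambda)$ by
Lemma~\ref{lem:flip}. Maximality of $N$ forces $M'=N_0$, and \eqref{eq:absorb}
follows.

The quotient $Q=N^\Jorth/N$ is a Krein space, since it can be identified with the
$J_1$-invariant subspace $(N\oplus J_1N)^\perp$. Choose $s\in\R$ with
$is\in\varrho(T)$. Then $iR(is)$ induces a compact selfadjoint operator $K$ on
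$Q$, which has three properties. It is injective, by Lemma~\ref{lem:reg}. It is
quasinilpotent, because by \eqref{eq:absorb} all Riesz projections of $T$ map
$N^\Jorth$ into $N$. It has no nonzero neutral invariant subspace, by the
maximality of $N$.

Let $W\subset Q$ be a $K$-invariant maximal nonnegative subspace. We argue as for
symmetrisable operators \cite{lax}. For $x\in W$, the Cauchy--Schwarz inequality
on $W$ gives
$\braket{K^jx}{K^jx}^2\le\braket{K^{2j}x}{K^{2j}x}\braket{x}{x}$. By iteration,
\[0\le\braket{Kx}{Kx}\le\braket{K^{2^n}x}{K^{2^n}x}^{2^{-n}}
  \braket{x}{x}^{1-2^{-n}}\to0\qquad(n\to\infty).\]
So $KW$ is neutral and invariant. Hence $KW=\{0\}$, and $W=\{0\}$ by injectivity.
As $W$ is maximal, $Q$ contains no $x\ne0$ with $\braket xx\ge0$. The same
argument applies to $-\braket{\cdot}{\cdot}$. Therefore $Q=\{0\}$.
\end{proof}

The third situation is that
\begin{equation}\label{eq:poly}
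  i\R\subset\varrho(T)\quad\text{and}\quad
  \|R(it)\|\le c(1+|t|)^n,\quad t\in\R,
\end{equation}
for some $c>0$ and some integer $n\ge0$. If $B,C\ge\gamma>0$, this holds with
$n=0$. Indeed, \eqref{eq:q} gives $\|(T-it)x\|\ge\gamma\|x\|$, and
$(T-it)^\Jadj=-(T-it)$ then gives surjectivity.

We adapt the contour integrals of Bart, Gohberg and Kaashoek \cite{bgk}, which
Winklmeier and Wyss \cite{winklmeier-wyss} used for non-dichotomous operators
with $n=0$. Let $\eta(t)=(2c)^{-1}(1+|t|)^{-n}$, and let $\ell_\pm$ be the curves
$t\mapsto\pm\eta(t)+it$. On and between them, $R(z)$ exists and has norm at most
$2c(1+|\Imag z|)^n$. With $m=2n+4$ we define
\[F_\pm(s)=\frac{\pm1}{2\pi i}\int_{\ell_\pm}e^{\mp sz}z^{-m}R(z)\,dz\quad(s\ge0),
  \qquad F_\pm=F_\pm(0),\qquad W_\pm=\ker F_\mp.\]
Then
\begin{equation}\label{eq:F}
  F_++F_-=T^{-m},\qquad F_+^\Jadj=F_-,\qquad F_+F_-=F_-F_+=0.
\end{equation}
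The first identity is the residue theorem at $0$, and the second follows from the
substitution $z\mapsto-\bar z$. For the third we insert
$R(z)R(w)=(R(z)-R(w))/(z-w)$. Both resulting double integrals converge
absolutely, since $|z-w|\ge\eta(\Imag z)+\eta(\Imag w)$ for $z\in\ell_+$,
$w\in\ell_-$. They vanish because
\[\int_{\ell_-}\frac{dw}{w^m(z-w)}=\int_{\ell_+}\frac{dz}{z^m(z-w)}=0.\]

Next, $TR(z)=I+zR(z)$ and Cauchy's theorem give $F_\pm'(s)=\mp TF_\pm(s)$ and
$F_\pm''(s)=\mp TF_\pm'(s)$. For $y\in V$ the function $x(s)=F_\pm(s)y$ is
therefore continuously differentiable in the graph norm of $T$ and solves
$x'=\mp Tx$. By dominated convergence it tends to $0$ in this norm as
$s\to\infty$. Integrating the derivative of $[x(s)]$, we obtain
\begin{equation}\label{eq:energy}
  \pm[F_\pm y]=2\int_0^\infty q(F_\pm(s)y)\,ds\ge0.
\end{equation}

\begin{theo}\label{theo:class}
Let $T$ be regular and satisfy \eqref{eq:poly}. Then $W_\pm$ have the properties
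of $U_\pm$ in Theorem~\ref{theo:semi}, and every compatible subspace $U$
satisfies
\begin{equation}\label{eq:split}
  U=\overline{(U\cap W_+)+(U\cap W_-)}.
\end{equation}
The map $U\mapsto U\cap W_+$ is a bijection from the compatible Lagrangian
subspaces onto the compatible subspaces $N\subset W_+$. Its inverse is
\begin{equation}\label{eq:UN}
  N\mapsto U_N=\overline{N+(N^\Jorth\cap W_-)}.
\end{equation}
Every neutral compatible subspace is contained in some $U_N$.
\end{theo}
\begin{proof}
If $U$ is compatible, then $T^{-m}U$ is dense in $U$ by Lemma~\ref{lem:reg}, and
$F_\pm U\subset U\cap W_\pm$. So \eqref{eq:split} follows from \eqref{eq:F}.

The spaces $W_\pm$ are compatible, since $F_\mp$ commutes with $\alg$. From
\[T^{-m}W_\pm=F_\pm W_\pm\subset\range(F_\pm)\subset W_\pm\]
we get $W_\pm=\overline{\range(F_\pm)}=(\ker F_\mp)^\Jorth=W_\pm^\Jorth$. By
\eqref{eq:energy}, $\pm[x]\ge0$ on $W_\pm$. For $x\in\rsub(\lambda)$ the function
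$R(z)x$ is rational, vanishes at infinity and has no pole except $\lambda$. Hence
$F_\mp x=0$ if $\pm\Real\lambda>0$.

Let $N\subset W_+$ be compatible and $N'=N^\Jorth\cap W_-$. Since
$W_+\subset N^\Jorth$, formula \eqref{eq:split} gives
$N^\Jorth=\overline{W_++N'}$, that is, $N=W_+\cap(N')^\Jorth$. Consequently
\[U_N^\Jorth\cap W_+=N,\qquad U_N^\Jorth\cap W_-=N'.\]
Applying \eqref{eq:split} to $U_N^\Jorth$, we find $U_N^\Jorth=U_N$, and thus
also $U_N\cap W_+=N$.

Finally let $U$ be neutral and compatible, and put $N=U\cap W_+$. Then
$U\cap W_-\subset N'$, so $U\subset U_N$ by \eqref{eq:split}. If $U$ is
Lagrangian, the inclusion is an equality.
\end{proof}

\section{Solutions of the Riccati equation}\label{sec:sol}

\begin{definition}\label{def:sol}
A selfadjoint operator $X$ on $H$ is a \emph{compatible solution} of
\eqref{eq:are} if $\Gamma(X)$ is compatible, the space
$D_X=\{u\in\mdef(X)\mid(u,Xu)\in\mdef(T)\}$ is a core for $X$, and
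\[Au+BXu\in\mdef(X),\qquad X(Au+BXu)=Cu-A^*Xu\qquad\text{for all }u\in D_X.\]
\end{definition}

This is the kind of solution constructed in \cite[Theorem~6.3]{wyss}. For regular
$T$, Lemma~\ref{lem:reg} shows that the first requirement implies the others. So
every compatible Lagrangian subspace which is a graph yields a compatible
solution.

Our controllability condition is
\begin{equation}\label{eq:contr}
  \varrho(T)\cap i\R\ne\varnothing\quad\text{and}\quad
  \bigcap_{z\in\varrho(T)\cap i\R}(A^*+z)\bigl(\mdef(A^*)\cap\ker B\bigr)=\{0\}.
\end{equation}
It holds if $B$ is positive and $\varrho(T)$ meets $i\R$. It also follows from the
other condition used in \cite[Theorem~6.3]{wyss}, namely that the vectors
$(A-z)^{-1}B^*f$ span a dense subspace, where $f\in\mdef(B^*)$ and $z$ runs through
a component of $\varrho(A)$ which meets $\varrho(T)\cap i\R$. Indeed, a vector in
the intersection is orthogonal to $(A-z)^{-1}B^*f$ for $z$ in an interval of
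$i\R$, hence on the whole component. The next lemma adapts the argument of that
theorem.

\begin{lemma}\label{lem:graph}
A compatible Lagrangian subspace $U$ is a graph if \eqref{eq:contr} holds, or if
$B$ is positive and $U$ is $J_2$-semidefinite.
\end{lemma}
\begin{proof}
Let $x=(0,w)\in U$, $z\in\varrho(T)$ and $y=(u,v)=R(z)x\in U$. Neutrality gives
$(w|u)=0$, so $[x|y]=0$ and $q(y)=(\Real z)[y]$. If $z\in i\R$, then $q(y)=0$. If
$U$ is semidefinite, the symmetry of $\varrho(T)$ allows us to choose $z$ with
$(\Real z)[y]\le0$, and again $q(y)=0$. In both cases $Cu=Bv=0$ and
$w=-(A^*+z)v$. Either hypothesis now gives $w=0$.
\end{proof}

Since $\sigma_p(T)$ need not be symmetric, we define an \emph{sc-set} as a maximal
subset $\sigma\subset\sigma_p(T)$ such that $\lambda\in\sigma$ implies
$-\bar\lambda\notin\sigma$.

\begin{theo}\label{theo:main}
Let $T$ be regular, and suppose that $B$ is positive or that \eqref{eq:contr}
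holds.
\begin{itemize}
\item[(i)] There are compatible solutions $X_+\ge0$ and $X_-\le0$ with
  $\rsub(\lambda)\subset\Gamma(X_\pm)$ for $\pm\Real\lambda>0$. If $T$ has
  infinitely many non-degenerate eigenvalues, there are infinitely many
  compatible solutions.
\end{itemize}
Suppose in addition that one of the following holds:
\begin{itemize}
\item[(a)] $T$ has a compact resolvent;
\item[(b)] $T$ satisfies \eqref{eq:poly}, for example $T$ is uniformly positive;
\item[(c)] $T$ admits synthesis and $\varrho(T)\cap i\R\ne\varnothing$.
\end{itemize}
Then:
\begin{itemize}
\item[(ii)] Every neutral compatible subspace lies in the graph of a compatible
  solution. In particular, for every sc-set $\sigma$ there is a compatible
  solution $X_\sigma$ with $\rsub(\lambda)\subset\Gamma(X_\sigma)$ for all
  $\lambda\in\sigma$.
\item[(iii)] In case (b) one can take $\Gamma(X_\pm)=W_\pm$, and
  $X\mapsto\Gamma(X)\cap\Gamma(X_+)$ maps the compatible solutions bijectively
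  onto the compatible subspaces of $\Gamma(X_+)$, with inverse given by
  \eqref{eq:UN}. In case (c),
  $\Gamma(X_\sigma)=\overline{\sum_{\lambda\in\sigma}\rsub(\lambda)}$.
\item[(iv)] If $C$ is positive, every compatible solution is injective. In cases
  (b) and (c), $X_+$ is then the only nonnegative and $X_-$ the only nonpositive
  compatible solution.
\end{itemize}
\end{theo}
\begin{proof}
(i): Theorem~\ref{theo:semi} and Lemma~\ref{lem:graph} give $X_\pm$. Let
$\lambda$ be non-degenerate with $\Real\lambda<0$. By Lemma~\ref{lem:flip}, the
compatible subspace
\[U_\lambda=\rsub(\lambda)+\bigl(\Gamma(X_+)\cap\rsub(\lambda)^\Jorth\bigr)\]
is Lagrangian. Since $\rsub(\lambda)\subset\Gamma(X_-)$, a vector
$(0,w)\in U_\lambda$ is the difference of two $J_1$-orthogonal vectors $(u,X_+u)$
and $(u,X_-u)$. Then $0\le(X_+u|u)=(X_-u|u)\le0$, so $X_\pm u=0$ and $w=0$. Thus
$U_\lambda$ is a graph. If $\mu\ne\lambda$ is another such eigenvalue, then
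$U_\mu$ contains $\rsub(-\bar\lambda)$, which is not $J_1$-orthogonal to
$\rsub(\lambda)$. Hence $U_\mu\ne U_\lambda$.

(ii): In all three cases $\varrho(T)$ meets $i\R$, so \eqref{eq:contr} holds. The
first claim follows from Theorems~\ref{theo:ext} and~\ref{theo:class} and
Lemma~\ref{lem:graph}. For the second, note that
$\overline{\sum_{\lambda\in\sigma}\rsub(\lambda)}$ is neutral and compatible.

(iii): Case (b) is Theorem~\ref{theo:class} together with Lemma~\ref{lem:graph}.
In case (c), a non-degenerate $\lambda\notin\sigma$ has $-\bar\lambda\in\sigma$.
So $P_\lambda\Gamma(X_\sigma)=\{0\}$, and synthesis gives the formula.

(iv): Let $x=(w,0)\in\Gamma(X)$, $z\in\varrho(T)\cap i\R$ and $(u,v)=R(z)x$. As in
Lemma~\ref{lem:graph} we obtain $Cu=Bv=0$. So $u=0$ and $w=(A-z)u+Bv=0$.

Now let $X\ge0$. Since $C$ is positive, $q(x)>0$ for all nonzero
$x\in\Gamma(X)\cap\mdef(T)$. In case (b), let $y\in\Gamma(X)$. Then
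$[F_-y]\ge0$, so the continuous integrand in \eqref{eq:energy} vanishes and
$F_-y=0$. Hence $\Gamma(X)\subset W_+$. In case (c), an eigenvector
$x\in\Gamma(X)$ with eigenvalue $\lambda$ satisfies $(\Real\lambda)[x]=q(x)>0$.
Thus $P_\lambda\Gamma(X)=\{0\}$ for $\Real\lambda<0$, and synthesis gives
$\Gamma(X)\subset\Gamma(X_+)$. In both cases $X=X_+$ by selfadjointness. The
argument for $X\le0$ is the same.
\end{proof}

\begin{remark}
By Remark~\ref{rem:riesz}, case (c) contains the existence and uniqueness
statements of \cite[Corollary~6.6]{wyss}. In cases (a) and (c), different sc-sets
have different solutions, so infinitely many non-imaginary eigenvalues produce a
continuum of solutions.

For regular $T$ with compact resolvent, \eqref{eq:contr} is also necessary for
(ii). The intersection in \eqref{eq:contr} is the closed space $Z$ of all $w$ with
$R(z)(0,w)\in\{0\}\times H$ for every $z\in\varrho(T)\cap i\R$. By the resolvent
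identity, the neutral space $\{0\}\times Z$ is compatible. It lies in a graph only
if $Z=\{0\}$.
\end{remark}

\section{Bounded solutions}\label{sec:bnd}

\begin{theo}\label{theo:bnd}
Let $T$ be regular and satisfy \eqref{eq:poly}. The following are equivalent:
\begin{itemize}
\item[(i)] Every compatible Lagrangian subspace is the graph of a bounded and
  boundedly invertible operator.
\item[(ii)] $W_+$ is uniformly $J_2$-positive and $W_-$ is uniformly
  $J_2$-negative.
\item[(iii)] There are bounded, uniformly positive operators $G_\pm$ on $V$ with
  \[\pm\Real(G_\pm Tx|x)\le(Cu|u)+(Bv|v),\qquad x=(u,v)\in\mdef(T).\]
\end{itemize}
In this case, with $\Gamma(X_\pm)=W_\pm$, all compatible solutions satisfy
\eqref{eq:rel}. The last relation in \eqref{eq:rel} holds for every bounded
$X:H\to H$ with compatible graph.
\end{theo}
\begin{proof}
(iii)$\Rightarrow$(ii): For $x(s)=F_\pm(s)y$ and $x=x(0)$, formula
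\eqref{eq:energy} gives
\[(G_\pm x|x)=\pm2\int_0^\infty\Real(G_\pm Tx(s)|x(s))\,ds\le\pm[x].\]
These vectors $x$ are dense in $W_\pm$.

(ii)$\Rightarrow$(iii): There is $\alpha>0$ such that for $x_\pm\in W_\pm$
\begin{equation}\label{eq:angle}
  \Real[x_++x_-|x_+-x_-]=[x_+]-[x_-]\ge2\alpha(\|x_+\|+\|x_-\|)^2.
\end{equation}
Hence $\|x_++x_-\|\ge2\alpha(\|x_+\|+\|x_-\|)$, and the sum in \eqref{eq:split} is
direct and closed. In particular $V=W_+\oplus W_-$, and this decomposition
reduces $T$. For $x=x_++x_-$ define $G_\pm$ by
\[(G_+x|x)=\tfrac12[x_+]-[x_-],\qquad(G_-x|x)=[x_+]-\tfrac12[x_-].\]
Then $\pm\Real(G_\pm Tx|x)=\frac12q(x_\pm)-q(x_\mp)\le q(x)$, because $q$ is a
nonnegative quadratic form.

(ii)$\Rightarrow$(i): Let $U$ be compatible and Lagrangian, and let
$x=(u,v)\in U$. As we have just seen, $x=x_++x_-$ with
$x_\pm=(u_\pm,v_\pm)\in U\cap W_\pm$. Neutrality gives $(u_+|v_-)=(v_+|u_-)$, so
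\[2\Real(u|v_+-v_-)=2\Real(v|u_+-u_-)=[x_+]-[x_-].\]
By \eqref{eq:angle}, $\|u\|\ge\alpha\|x\|$ and $\|v\|\ge\alpha\|x\|$. So $U$ is the
graph of a selfadjoint operator which is bounded and boundedly invertible.

(i)$\Rightarrow$(ii): A bounded, boundedly invertible, semidefinite operator is
uniformly definite.

Finally let $X$ be bounded with compatible graph. Projecting the decomposition
$\Gamma(X)=(\Gamma(X)\cap W_+)\oplus(\Gamma(X)\cap W_-)$ onto the first component,
we get a topological direct sum $H=H_+\oplus H_-$ with $X=X_\pm$ on $H_\pm$. So
$X=X_+P+X_-(I-P)$, where $P$ projects onto $H_+$ along $H_-$. If $X$ is
selfadjoint, then $X-X_-$ is selfadjoint and vanishes on $H_-$. Therefore
\[X-X_-=P^*(X-X_-)P=P^*(X_+-X_-)P\ge0,\]
and likewise $X_+-X\ge0$. The same argument applies to the inverses, since
$X^{-1}=X_\pm^{-1}$ on $XH_\pm$.
\end{proof}

\begin{coroll}\label{cor:group}
Let $T$ be uniformly positive. The hypotheses and the equivalent statements of
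Theorem~\ref{theo:bnd} hold in each of the following cases:
\begin{itemize}
\item[(i)] $T$ generates a $C_0$-group.
\item[(ii)] $A$ is skew-selfadjoint, $B$ and $C$ have $A$-bound $0$, and for some
  $\kappa\ge1$ we have $\kappa^{-1}(Bu|u)\le(Cu|u)\le\kappa(Bu|u)$ on $\mdef(A)$.
\end{itemize}
\end{coroll}
\begin{proof}
$T$ is regular by Proposition~\ref{prop:reg}, and \eqref{eq:poly} holds. In case
(i), the operator $G=\int_0^1(e^{sT})^*e^{sT}ds$ is bounded and uniformly positive,
and $2\Real(GTx|x)=\|e^Tx\|^2-\|x\|^2$. Since $q(x)\ge\gamma\|x\|^2$, a small
multiple of $G$ serves as $G_\pm$. In case (ii),
$|\Real(Tx|x)|\le|(Bv|u)|+|(Cu|v)|\le\sqrt\kappa\,q(x)$.
\end{proof}

Following \cite{wyss}, we call $T$ \emph{r0-diagonally dominant} if $T_1$ is
$T_0$-bounded and $\eta_k=\|T_1(T_0-z_k)^{-1}\|\to0$ for some sequence
$z_k\in\varrho(T_0)$. For such $T$, every bounded $X:H\to H$ whose graph is
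invariant under $T$ and all $R(z)$ maps $\mdef(A)$ into $\mdef(A^*)$ and satisfies
\eqref{eq:are} on $\mdef(A)$ \cite[Proposition~7.3]{wyss}.

\begin{prop}\label{prop:weak}
In the situation of Theorem~\ref{theo:bnd}, suppose that (i)--(iii) hold and that
$T$ is r0-diagonally dominant.
\begin{itemize}
\item[(i)] Every compatible solution $X$ satisfies $X\mdef(A)=\mdef(A^*)$ and
  solves \eqref{eq:are} on $\mdef(A)$.
\item[(ii)] Let $X$ be closed and symmetric with $\mdef(A)\subset\mdef(X)$,
  $X\mdef(A)\subset\mdef(B)$ and
  \[(Xu|Av)+(Au|Xv)+(BXu|Xv)=(Cu|v),\qquad u,v\in\mdef(A).\]
  Then $X$ is bounded, $X_-\le X\le X_+$, and \eqref{eq:are} holds on $\mdef(A)$.
  If $T$ has a compact resolvent, $X$ is a compatible solution.
\end{itemize}
\end{prop}
\begin{proof}
(i): Apply the quoted result to $X$, and to $X^{-1}$ after exchanging the two
components of $V$.

(ii): By the closed graph theorem, $X$ is $A$-bounded and the graph norms of $T$
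and $T_0$ are equivalent. Let $\Delta=X_\pm-X$. As in the proof of
\cite[Theorem~7.7]{wyss}, subtracting the equations for $X_\pm$ and $X$ gives
\[2\Real((A+BX_\pm)u|\Delta u)=(B\Delta u|\Delta u)\ge0,\qquad u\in\mdef(A).\]
For $y\in W_\pm$ let $u(s)$ be the first component of $F_\pm(s)y\in W_\pm$. Then
$u'=\mp(A+BX_\pm)u$. So $\pm(\Delta u(s)|u(s))$ is nonincreasing with limit $0$,
and $\pm(\Delta u(0)|u(0))\ge0$. By Lemma~\ref{lem:reg}, the space
$F_\pm W_\pm=T^{-m}W_\pm$ is dense in $W_\pm\cap\mdef(T)$ in the graph norm. In view
of (i), the vectors $u(0)$ thus form a core for $A$. Hence $X_-\le X\le X_+$ on
$\mdef(A)$, and the closed operator $X$ is bounded. The weak equation now shows
that $(Xu|Av)$ is continuous in $v$. So $X\mdef(A)\subset\mdef(A^*)$ and
\eqref{eq:are} holds.

The operators $Y_k=BX(A-z_k)^{-1}$ are bounded by the closed graph theorem. From
\[(A^*+z_k)X(A-z_k)^{-1}=C(A-z_k)^{-1}-X-XY_k\]
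we get $\|Y_k\|\le\eta_k(\eta_k+\|X\|+\|X\|\|Y_k\|)$, so $\|Y_k\|\to0$. For large
$k$, therefore, $A+BX-z_k$ is surjective and $z_k\in\varrho(T)$. Then $\Gamma(X)$
is $R(z_k)$-invariant, and thus compatible if the resolvent is compact.
\end{proof}

\begin{remark}
Under the assumptions of \cite[Theorem~7.7]{wyss}, $T$ is similar to the sum of a
diagonal operator with bounded real part and a contraction which shifts along the
Jordan chains. So $T$ generates a group, and that theorem is a special case of
Theorem~\ref{theo:bnd}, Corollary~\ref{cor:group}(i) and
Proposition~\ref{prop:weak}.
\end{remark}

\section{Examples}\label{sec:ex}

The first example applies the results to the class of operators treated in
\cite{wyss}. The other two mark the limits of Theorem~\ref{theo:main}.

\begin{example}
Let $A$ be normal with compact resolvent and with spectrum on finitely many rays
from the origin, and let $B,C$ have $A$-bound $0$. By Proposition~\ref{prop:reg},
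$T$ is regular with compact resolvent. Under \eqref{eq:contr}, every sc-set thus
has a solution. The criterion \cite[Theorem~4.4]{wyss} requires $B,C$ to be
$p$-subordinate with $p<1$, and the eigenvalue counting function to satisfy
$\liminf_{r\to\infty}N(r,A)/r^{1-p}<\infty$. Neither is needed here.

If $N(r,A)$ grows at most like some power of $r$ and $T$ has no imaginary
eigenvalues, then $T$ admits synthesis, so that $X_\sigma$ is unique. This follows
from Keldysh's classical argument. Let $U$ be compatible and
$U_0=\overline{\sum P_\lambda U}$. On $U/U_0$, each $R(z)$ induces a quasinilpotent
operator in a Schatten class. The induced operator function is therefore entire of
finite order \cite[\S XI.9]{dunford-schwartz}. It is $O(1/|z|)$ on all but finitely
many rays, so it vanishes by the Phragm\'en--Lindel\"of theorem. Hence
$R(z)U\subset U_0$, and $U=U_0$ by Lemma~\ref{lem:reg}.

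For instance, let $A=i\Delta$ with Dirichlet conditions on a smooth bounded domain
$\Omega\subset\R^d$. Let $B,C$ be the multiplications by nonnegative functions
$b,c\in L^p(\Omega)$, where $p\ge2$ and $p>d/2$, each positive on some nonempty open
set. The eigenfunctions of $A$ are real analytic, so none lies in $\ker B$ or
$\ker C$. By \cite[Propositions~4.3 and~6.5]{wyss}, $T$ has no imaginary eigenvalues
and \eqref{eq:contr} holds. So each sc-set has exactly one compatible solution. If
$b,c\ge\gamma>0$ and $b/c$, $c/b$ are bounded, all these solutions are bounded and
boundedly invertible by Corollary~\ref{cor:group}(ii). Here the counting condition
of \cite{wyss} fails for $d\ge3$, and $A$ is not dichotomous as required in
\cite{tretter-wyss}.

Corollary~\ref{cor:group} also shows that the solutions in
\cite[Example~8.2]{wyss} are bounded when the leading coefficients of $B$ and $C$
are strictly positive, and it removes the restriction
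$\|b\|_\infty,\|c\|_\infty<\pi/2$ from \cite[Example~8.3]{wyss}.
\end{example}

\begin{example}
On $H=L^2(0,\infty)$ let $X_0$ be either $i\,d/dx$ on $W_0^{1,2}$ or $-d^2/dx^2$ on
$W_0^{2,2}$. Both operators are closed, symmetric and injective with dense range.
The first has no selfadjoint extension. The second is positive and not
selfadjoint.

Take a core of countable dimension. The Hermitian form $(X_0\,\cdot\,|\,\cdot\,)$ is
non-degenerate on it, so the core is an increasing union of finite-dimensional
non-degenerate subspaces. It therefore has an algebraic basis $(\varphi_k)_{k\ge1}$
with $(X_0\varphi_j|\varphi_k)=\alpha_k\delta_{jk}$, $\alpha_k=\pm1$. Put
$\psi_k=\alpha_kX_0\varphi_k$ and $\nu_k=\|\varphi_k\|^2+\|\psi_k\|^2\ge2$. The systems
$(\varphi_k)$ and $(\psi_k)$ are complete and biorthogonal. Let
\[Bv=\sum_k\beta_k(v|\varphi_k)\varphi_k,\qquad
  Cu=\sum_k\beta_k(u|\psi_k)\psi_k,\]
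with one of the following two choices.
\begin{itemize}
\item[(I)] $A=0$, $r_k=0$, and the $\beta_k>0$ are distinct with
  $\sum\beta_k\nu_k<\infty$. Then $B,C$ are positive and $T$ is compact. So $T$ is
  regular and \eqref{eq:contr} holds.
\item[(II)] $\beta_k=2^k\nu_k$, the numbers $r_k\ge4^k\beta_k\nu_k$ are distinct, and
  $A$ is the inverse of $\sum_k(ir_k)^{-1}(\,\cdot\,|\psi_k)\varphi_k$, which is
  compact and injective with dense range. We define $C$ on $\mdef(A)$ and $B$ on
  $\mdef(A^*)$. Then $\|CA^{-1}\|\le1/3$ and $\|B(A^*)^{-1}\|\le1/3$, so $T$ has a
  compact inverse. For $u\in\mdef(A)$ we have $u=\sum(u|\psi_k)\varphi_k$, whence
  $\|u\|^2\le(Cu|u)\sum\nu_k/\beta_k=(Cu|u)$. Likewise $B\ge1$.
\end{itemize}
In both cases $x_k^\pm=(\varphi_k,\pm\psi_k)$ is an eigenvector of $T$ for the
eigenvalue $ir_k\pm\beta_k$. These vectors are complete. By $J_1$-orthogonality,
the eigenvalues are therefore simple and there are no others. The eigenvectors for
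the sc-set $\sigma=\{ir_k+\alpha_k\beta_k\mid k\ge1\}$ are
$(\varphi_k,X_0\varphi_k)$, and their closed span is $\Gamma(X_0)$.

For $X_0=i\,d/dx$, the graph of no selfadjoint operator contains them. Choice (I)
thus shows that Theorem~\ref{theo:main}(ii) fails if none of (a)--(c) is assumed.
Choice (II) shows that it fails without regularity, even if (a) and (b) both hold.

Part (i) also fails without regularity. Take $X_0=-d^2/dx^2$ and choice (II), and
suppose that $X\ge0$ is a compatible solution. Since $[x_k^-]=-2$, we have
$P_\lambda\Gamma(X)=\{0\}$ for $\Real\lambda<0$. The projections at
$ir_k\pm\beta_k$ have norm $\nu_k/2$, so $\sum\lambda^{-1}P_\lambda$ converges in
norm, and by completeness its sum is $T^{-1}$. Hence
$\Gamma(X)\cap\mdef(T)\subset T^{-1}\Gamma(X)\subset\Gamma(X_0)$. The core property
gives $X\subset X_0$. This is impossible, because $X_0$ is symmetric and not
selfadjoint.
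\end{example}

\begin{example}
We construct a regular Hamiltonian with compact resolvent and bounded $B>0$,
$C\ge0$, for which $X_\sigma$ is not unique and Willems' parametrisation fails.

Let $W$ be the Riemann--Liouville integral of order $3/2$ on $H_0=L^2(0,1)$. It is
compact and injective with dense range, and $\|W^n\|\le1/\Gamma(1+3n/2)$, where
$\Gamma$ is Euler's function. For $s>0$ we have $\|(I+sW)^{-1}\|\le\sqrt2$, since
the Laplace symbol $p^{3/2}/(p^{3/2}+s)$ obeys this bound for $\Real p>0$. Put
$A_0=iW^{-1}$. Then $(A_0-i\zeta)^{-1}=-iW(I-\zeta W)^{-1}$ is entire of order at
most $2/3$, and it is $O(1/|\zeta|)$ as $\zeta\to-\infty$.

Let $(f_j)_{j\ge1}$ be an orthonormal basis of $H_0$, and let $H_1$ have an
orthonormal basis $(e_\iota)$ indexed by the pairs $\iota=(j,k)$ with
$1\le j\le k$. On $H=H_0\oplus H_1$ define
\[A=\pmat{A_0&K\\0&A_1},\qquad A_1e_\iota=ir_\iota e_\iota,\quad
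  r_\iota=k+2^{-j},\quad Ke_\iota=2^{-j}k^{-1}f_j.\]
Then $K$ is bounded, $A$ has a compact resolvent, and $\|(A+is)^{-1}\|=O(1/s)$ as
$s\to\infty$. The vectors $\varphi_\iota=e_\iota-(A_0-ir_\iota)^{-1}Ke_\iota$ satisfy
$A\varphi_\iota=ir_\iota\varphi_\iota$ and are biorthogonal to the $e_\iota$, while
$A^*e_\iota=-ir_\iota e_\iota$.

The $\varphi_\iota$ are complete. Indeed, let $y_0+y_1\in H_0\oplus H_1$ be
orthogonal to them, and put $g_j(\zeta)=((A_0-i\zeta-i2^{-j})^{-1}f_j|y_0)$. Then
$|g_j(k)|\le2^jk\|y_1\|$ for integers $k\ge j$, and $g_j(\zeta)\to0$ as
$\zeta\to-\infty$. An entire function of zero exponential type which is bounded on
the integers is constant \cite[\S10.2]{boas}. Applying this to
$(g_j(\zeta)-g_j(0))/\zeta$, we see that $g_j$ is affine, hence zero. So
$y_0\perp\range(W)$, which gives $y_0=0$ and then $y_1=0$.

Choose $\beta_\iota>0$ with $\sum\beta_\iota\|\varphi_\iota\|^2<\infty$. Let $C$ be the
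orthogonal projection onto $H_1$ and
\[Y=\sum\beta_\iota(\,\cdot\,|\varphi_\iota)\varphi_\iota>0,\qquad
  B=YCY=\sum\beta_\iota^2(\,\cdot\,|\varphi_\iota)\varphi_\iota>0.\]
By Proposition~\ref{prop:reg}, $T$ is regular with compact resolvent. It has the
eigenvectors $x_\iota^\pm=(\pm\beta_\iota\varphi_\iota,e_\iota)$ with eigenvalues
$ir_\iota\pm\beta_\iota$. Their $J_1$-orthogonal complement is $H_0\times\{0\}$, on
which $T$ acts as $A_0$. As $A_0$ has no eigenvalues, the eigenvalues of $T$ are
simple and there are no others.

From $AY=-YA^*$ on $\mdef(A^*)$ we get $T(\pm Yv,v)=(\pm Yw,w)$ with
$w=(\pm CY-A^*)v$. For large $s$ the operator $\pm CY-A^*+is$ is surjective, so
$\Gamma(\pm Y^{-1})$ is $R(-is)$-invariant. Thus $\pm Y^{-1}$ are compatible
solutions. Next let $X'\ge0$ be the selfadjoint operator with $X'=0$ on $H_0$ and
$X'e_\iota=\beta_\iota^{-1}e_\iota$. Its graph is the $J_1$-orthogonal complement of
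the span of $H_0\times\{0\}$ and all $x_\iota^+$. So $X'$ is a compatible solution
as well.

The graphs of $X'$ and $Y^{-1}$ both contain all $x_\iota^+$, and $X'\ne Y^{-1}$.
Hence one sc-set has two solutions. Moreover, there are no compatible solutions
$X_+\ge0\ge X_-$ such that
\[\Gamma(X)=\overline{(\Gamma(X)\cap\Gamma(X_+))+(\Gamma(X)\cap\Gamma(X_-))}\]
for all compatible solutions $X$. Taking $X=\pm Y^{-1}$ would force
$X_\pm=\pm Y^{-1}$, and taking $X=X'$ would then force $X'=Y^{-1}$.
\end{example}

\end{document}
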